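\documentclass[10pt, centertags]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\bb}{\mathrm b}
\newcommand{\kb}{\kappa_{\bb}}
\newcommand{\db}{\delta_{\bb}}
\newcommand{\phib}{\phi_{\bb}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Basic-harmonic mean curvature without stochastic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given that every bundle-like metric for a Riemannian foliation on a compact manifold can be rescaled along the leaves so that the basic component of the mean curvature becomes basic-harmonic. This component is basic-coclosed exactly when the volume measure annihilates the transverse Laplacians of basic functions, and such a measure is supplied by the Hahn--Banach theorem. No probability, heat semigroup, index theory or orientability assumption is needed.
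\end{abstract}

\maketitle

\section{INTRODUCTION}

Recall that on a compact Riemannian manifold the Laplacian of every function has integral zero. If a drift term is added to the Laplacian, this remains true once the volume measure is multiplied by a suitable positive function $\phi$. In geometry, that statement is familiar from the construction of the Gauduchon gauge \cite{Ga}.

Now let the manifold carry a Riemannian foliation and a bundle-like metric with mean curvature form $\kappa$. Mason \cite[Theorem 6.2]{Ma} took the drift to be $\kappa$, and proved that dilating the leaves by $\phi$ makes the basic component of the mean curvature basic-harmonic. His proof constructs a stochastic flow on a frame bundle, shows that its semigroup preserves the basic functions, and applies the ergodic theorem to the old and new metrics. In his Section 8 he leaves open whether the probability can be removed from this argument. The existence of such a dilation was also proved, for transversally oriented foliations, by March, Min-Oo and Ruh \cite{MMR}. Later papers such as \cite{HR} and \cite{JR} quote the result from these two sources.

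We prove Mason's theorem, with the same function $\phi$, by a direct argument. Besides the Hahn--Banach and Riesz theorems, it takes the following three facts as known.

1) For a Riemannian foliation on a compact Riemannian manifold, every smooth form is uniquely the sum of a smooth basic form and a form $L^2$-orthogonal to all basic forms \cite[Theorem 2.1]{AL}. This defines the basic component, so it is presupposed by the statement of the theorem.

2) A distribution that solves a homogeneous linear elliptic equation with smooth coefficients is smooth \cite[Corollary 8.3.2]{Ho}.

3) On a connected Riemannian manifold, let $u\geq0$ be a smooth solution of $\Delta u+Zu+cu=0$, where the vector field $Z$ and the function $c$ are smooth. If $u$ has a zero, then $u\equiv 0$. This is Hopf's maximum principle \cite[Theorem 3.5]{GT}, applied with $\min(c,0)$ in place of $c$.

The plan is as follows. Lemma \ref{div} is the standard transverse divergence formula. Lemma \ref{crit} deduces from it that the basic component $\kb$ is basic-harmonic if and only if
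\[
\int_M\Delta_Tf\,\dvol_g=0\quad\text{for all basic functions } f,
\]
where $\Delta_T$ is the transverse Laplacian. This condition is linear in the volume measure, and a dilation changes that measure without changing $\Delta_T$. Moreover, $\Delta_T$ is the restriction to basic functions of the Laplacian with drift $\kappa$. Hence the function $\phi$, constructed in Proposition \ref{phi}, solves the problem (Theorem \ref{main}). The proof is complete at that point. Two corollaries then determine all the dilations that work and treat the case of basic mean curvature, and Section 4 computes an example.

The ingredients are not new. For Lemma \ref{div} see \cite{T} and \cite[Proposition 3.2]{AL}. The closedness of $\kb$ is due to \'Alvarez L\'opez \cite[Corollary 3.5]{AL}, and our proof is an orientation-free version of his. Proposition \ref{phi} is classical and corresponds to \cite[Proposition 6.1]{Ma}. We prove it by the separation argument used for foliation cycles \cite{Su} and harmonic measures \cite{Can}. Mason himself notes, after his Eq.\ (47), that a dilation does not change the action of his generator on basic functions. Our contribution is to combine these facts through Lemma \ref{crit}, which makes the semigroup unnecessary.

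\section{THE MEAN CURVATURE AND THE TRANSVERSE LAPLACIAN}

Let $M$ be a compact manifold without boundary, and let $\F$ be a Riemannian foliation of dimension $p$. We assume that $M$ is connected, since components can be treated separately, and that $p\geq1$, since otherwise $\kappa=0$. Let $g=(\cdot,\cdot)$ be a bundle-like metric. Thus $M$ is covered by open sets $U$ on which the plaques are the fibers of a Riemannian submersion $\pi:U\to\overline U$. The metrics on the local quotients $\overline U$ make up the transverse metric $g_T$, and the transition maps between the quotients are isometries. We write $\dvol_g$ for the Riemannian measure, $\delta$ for the codifferential, and $\Delta=-\delta d$ for the Laplacian on functions.

A smooth form is \emph{basic} if on each $U$ it is the pullback of a form on $\overline U$. Pointwise inner products of basic forms can be computed on $\overline U$. The codifferentials of the local quotients define an operator $\delta_T$ from basic forms to basic forms, and we put $\Delta_Tf=-\delta_Tdf$ for basic functions $f$. Both operators depend only on $g_T$.

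The mean curvature form is defined by
\[
\kappa(X)=\sum_{i=1}^p(\nabla_{e_i}e_i,X^\perp),
\]
where $e_1,\dots,e_p$ is a local orthonormal frame of $T\F$ and $X^\perp$ is the component of $X$ in $Q=T\F^\perp$.

\begin{dfn}
The basic component of a form $\theta$, given by fact 1), is denoted by $\theta_{\bb}$. For basic $\theta$ we set $\db\theta=(\delta\theta)_{\bb}$, and we call $\theta$ \textbf{basic-harmonic} if $d\theta=0$ and $\db\theta=0$.
\end{dfn}

\begin{lem}\label{div}
If $\alpha$ is a basic $1$-form on an open subset of $M$, then
\begin{equation}\label{e:div}
\delta\alpha=\delta_T\alpha+(\kappa,\alpha).
\end{equation}
In particular, every basic function $f$ satisfies
\begin{equation}\label{e:lap}
\Delta_Tf=\Delta f+(\kappa,df).
\end{equation}
\end{lem}

\begin{proof}
The vector field $X$ dual to $\alpha$ is locally the horizontal lift of a field $\overline X$ on $\overline U$. Complete $e_1,\dots,e_p$ by the horizontal lifts $e_a$, $a>p$, of an orthonormal frame $\overline e_a$ on $\overline U$. Since $(X,e_i)=0$ and $(\nabla_Xe_a,e_a)=0$,
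\[
\dv X=\sum_{i\leq p}(\nabla_{e_i}X,e_i)+\sum_{a>p}(\nabla_{e_a}X,e_a)
=-\kappa(X)+\sum_{a>p}([e_a,X],e_a).
\]
The bracket $[e_a,X]$ projects to $[\overline e_a,\overline X]$, so the last sum is the pullback of $\sum_a g_T([\overline e_a,\overline X],\overline e_a)=\dv\overline X$. Changing signs gives \eqref{e:div}, and taking $\alpha=df$ gives \eqref{e:lap}.
\end{proof}

\begin{lem}\label{crit}
The form $\kb$ is closed. It is basic-harmonic if and only if
\begin{equation}\label{e:crit}
\int_M\Delta_Tf\,\dvol_g=0\quad\text{for all basic functions }f.
\end{equation}
\end{lem}

\begin{proof}
Integrate \eqref{e:div} over $M$. The left side gives zero, and $\kappa-\kb$ is orthogonal to basic forms. Hence
\begin{equation}\label{e:int}
\int_M\bigl(\delta_T\alpha+(\kb,\alpha)\bigr)\dvol_g=0
\quad\text{for all basic $1$-forms }\alpha.
\end{equation}

On each local quotient, let $D=d+\kb\wedge{}$. Its formal adjoint there is $D^*=\delta_T+i_{\kb}$, where $i_{\kb}$ is contraction with the vector field dual to $\kb$. This formula defines an operator on the basic forms of $M$. Since $D^2h=h\,d\kb$ for functions $h$ on $\overline U$, taking adjoints on $\overline U$ gives $D^*D^*\omega=(d\kb,\omega)$ for $2$-forms $\omega$. So for $\alpha=D^*d\kb$ the integrand in \eqref{e:int} is $D^*\alpha=|d\kb|^2$, and therefore $d\kb=0$.

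Next take $\alpha=df$ in \eqref{e:int}, with $f$ basic. This gives
\[
\int_M\Delta_Tf\,\dvol_g=\int_M(\kb,df)\,\dvol_g=\int_Mf\,\db\kb\,\dvol_g .
\]
As $\db\kb$ is itself a basic function, it vanishes if and only if \eqref{e:crit} holds.
\end{proof}

\section{THE FUNCTION $\phi$ AND THE DILATED METRIC}

The right side of \eqref{e:lap} makes sense for all $f\in C^\infty(M)$. It defines an elliptic operator $L$, which together with its formal adjoint is given by
\[
Lf=\Delta f+(\kappa,df),\qquad L^*u=\Delta u-(\kappa,du)+(\delta\kappa)\,u .
\]
In the notation of \cite{Ma}, $L=2A$.

\begin{prop}\label{phi}
There is a smooth function $\phi>0$ with $\int_M\phi\,\dvol_g=1$ and $L^*\phi=0$, that is,
\begin{equation}\label{e:phi}
\int_M(Lf)\,\phi\,\dvol_g=0\quad\text{for all }f\in C^\infty(M).
\end{equation}
Every smooth solution of $L^*u=0$ is a constant multiple of $\phi$.
\end{prop}

\begin{proof}
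At a maximum point of $f$ we have $Lf\leq0$. So the subspace $L(C^\infty(M))$ of $C(M)$ does not meet the open convex set of strictly positive functions. By the Hahn--Banach theorem, some continuous linear functional vanishes on the subspace and is positive on that set. After normalization it is a probability measure $\mu$, and $L^*\mu=0$ in the sense of distributions. By fact 2), $\mu=\phi\,\dvol_g$ with $\phi$ smooth and nonnegative. By fact 3), $\phi>0$.

If $L^*u=0$ and $c=\min(u/\phi)$, then $u-c\phi$ is a nonnegative solution with a zero. By fact 3) it vanishes identically.
\end{proof}

\begin{dfn}
For a smooth function $\psi>0$, the \textbf{dilation} of $g$ by $\psi$ is the metric $g_\psi=\psi^{2/p}g|_{T\F}\oplus g|_Q$.
\end{dfn}

The maps $\pi$ are still Riemannian submersions for $g_\psi$, onto the same quotients. Thus $g_\psi$ is bundle-like and has the same operators $\delta_T$ and $\Delta_T$ as $g$, while $\dvol_{g_\psi}=\psi\,\dvol_g$.

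\begin{thm}\label{main}
Let $g$ be any bundle-like metric for a Riemannian foliation on a compact manifold. Then the dilation $g'=g_\phi$ is bundle-like with the same transverse metric, and the basic component of its mean curvature is basic-harmonic:
\[
d\kb'=0,\qquad \db'\kb'=0 .
\]
Here the mean curvature, the basic component and the codifferential are all taken with respect to $g'$.
\end{thm}

\begin{proof}
For every basic function $f$, equations \eqref{e:lap} and \eqref{e:phi} give
\[
\int_M\Delta_Tf\,\dvol_{g'}=\int_M(Lf)\,\phi\,\dvol_g=0 .
\]
Now apply Lemma \ref{crit} to $g'$.
\end{proof}

Call $\psi>0$ \emph{admissible} if the conclusion of Theorem \ref{main} holds for $g_\psi$. The next result shows that the dilating factor can be chosen basic, and that it is then unique up to a constant. (For uniqueness see also \cite[Corollary 2.7]{JR}, where it is credited to \cite{MMR}.) Basic components of functions are taken with respect to $g$.

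\begin{cor}\label{all}
The function $\phib$ is strictly positive. A smooth function $\psi>0$ is admissible if and only if $\psi_{\bb}$ is a constant multiple of $\phib$.
\end{cor}

\begin{proof}
Let $m=\min\phi$, and choose a smooth function $\eta\geq0$ on $\mathbb R$ that is positive exactly on $(-\infty,m)$. Since $\eta\circ\phib$ is basic,
\[
\int_M(\phi-\phib)\,(\eta\circ\phib)\,\dvol_g=0.
\]
The integrand is nonnegative, and it is positive wherever $\phib<m$. Hence $\phib\geq m>0$.

Since $\Delta_Tf$ is basic, Lemma \ref{crit} says that $\psi$ is admissible if and only if
\begin{equation}\label{e:adm}
\int_M(\Delta_Tf)\,\psi_{\bb}\,\dvol_g=0\quad\text{for all basic functions }f.
\end{equation}
This holds for $\phib$ by Theorem \ref{main}, and so for its multiples. Conversely, assume \eqref{e:adm} and put $u=\psi_{\bb}/\phib$. Then $u$ is basic and $|du|^2=\frac12\Delta_T(u^2)-u\Delta_Tu$, so
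\[
\int_M|du|^2\phib\,\dvol_g
=\frac12\int_M\Delta_T(u^2)\,\phib\,\dvol_g-\int_M(\Delta_Tu)\,\psi_{\bb}\,\dvol_g=0 .
\]
Thus $u$ is constant.
\end{proof}

We also recover \cite[Corollary 6.3]{Ma}.

\begin{cor}\label{tense}
If $\kappa$ is basic, then the mean curvature of $g_{\phib}$ is basic and basic-harmonic.
\end{cor}

\begin{proof}
Let primes now refer to $g_{\phib}$. A local basic $1$-form $\alpha$ has the same dual vector field for both metrics, so
\[
\delta'\alpha=\phib^{-1}\,\delta(\phib\alpha)=\delta\alpha-(d\log\phib,\alpha).
\]
Comparing \eqref{e:div} for the two metrics shows that $\kappa'$ and $\kappa-d\log\phib$ agree on $Q$. Both vanish on $T\F$, so they are equal. Hence $\kappa'$ is basic, and it is basic-harmonic by Corollary \ref{all}.
\end{proof}

\emph{Remark.} Dom\'{\i}nguez \cite{Dom} proved that, on a compact manifold, every transverse metric is induced by a bundle-like metric with basic mean curvature. As in \cite{Ma}, combining this with Corollary \ref{tense} gives a bundle-like metric whose full mean curvature form is basic-harmonic. None of the proofs above uses his theorem.

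\section{AN EXAMPLE}

Lemma \ref{crit} yields a formula for $\phib$ in the example of Carri\`ere \cite{Car}, which is discussed in \cite[Section 7]{Ma}. Let $B\in SL(2,\mathbb Z)$ have trace greater than $2$ and eigenvalues $\lambda^{\pm1}$. Let $M$ be the quotient of $T^2\times\mathbb R$ by $(w,t)\mapsto(Bw,t+1)$, foliated by the lines in the $\lambda$-eigendirection. If $y$ is the coordinate in the other eigendirection, then $\lambda^tdy$ and $dt$ are basic forms on $M$. Take $g_T$ to have constant coefficients in this coframe, and let $g$ be any bundle-like metric inducing it.

Each leaf is dense in its torus, so the basic functions are the smooth functions $F(t)$ of period $1$. They satisfy
\[
\Delta_TF=aF''+bF',\qquad a=|dt|^2,\quad b=\Delta_Tt .
\]
Here $a$ and $b$ are constants, because the maps $(y,t)\mapsto(\lambda^{-s}y+y_0,t+s)$ act transitively on the model plane and preserve $g_T$ and $dt$. Let $v(t)\,dt$ be the image of $\dvol_g$ under the fibration $t:M\to\mathbb R/\mathbb Z$. The function $v$ is smooth and positive, and
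\[
\int_M(\Delta_TF)\,\frac1{v(t)}\,\dvol_g=\int_0^1(aF''+bF')\,dt=0 .
\]
So $1/v$ is admissible. It has integral $1$ over $M$, as does $\phib$, and Corollary \ref{all} gives
\[
\phib=1/v(t).
\]
Thus the admissible dilations are exactly those that make the volume uniformly distributed in $t$.

\section{CONCLUDING REMARKS}

The probability in \cite{Ma} serves to show that the semigroup generated by $L$ preserves the basic functions. That is a statement about solving an equation within the class of basic functions. The proof above never has to solve such an equation. Basic functions enter only as test functions in \eqref{e:crit}, and \eqref{e:phi} holds for all test functions, basic or not. For this reason ordinary elliptic theory on $M$ suffices, and no Hodge or Fredholm theory for the basic complex is required. The results of \cite{Ma} on the stochastic flow itself are neither used nor reproved here.

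Finally, condition \eqref{e:crit} involves $g$ only through $g_T$ and the volume measure. Hence the conclusion of Theorem \ref{main} holds for every bundle-like metric with transverse metric $g_T$ and volume measure $\phi\,\dvol_g$, whether or not it is a dilation of $g$.

\begin{thebibliography}{MMR}

\bibitem[AL]{AL} J. A. \'Alvarez L\'opez, The basic component of the mean curvature of Riemannian foliations, \emph{Ann. Global Anal. Geom.} \textbf{10} (1992), 179--194; arXiv:2505.06957.

\bibitem[Can]{Can} A. Candel, The harmonic measures of Lucy Garnett, \emph{Adv. Math.} \textbf{176} (2003), 187--247.

\bibitem[Car]{Car} Y. Carri\`ere, Flots riemanniens, \emph{Ast\'erisque} \textbf{116} (1984), 31--52.

\bibitem[Dom]{Dom} D. Dom\'{\i}nguez, Finiteness and tenseness theorems for Riemannian foliations, \emph{Amer. J. Math.} \textbf{120} (1998), 1237--1276.

\bibitem[Ga]{Ga} P. Gauduchon, La 1-forme de torsion d'une vari\'et\'e hermitienne compacte, \emph{Math. Ann.} \textbf{267} (1984), 495--518.

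\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer-Verlag, 1983.

\bibitem[HR]{HR} G. Habib and K. Richardson, Modified differentials and basic cohomology for Riemannian foliations, \emph{J. Geom. Anal.} \textbf{23} (2013), 1314--1342.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer-Verlag, 1990.

\bibitem[JR]{JR} S. D. Jung and K. Richardson, The mean curvature of transverse K\"ahler foliations, \emph{Doc. Math.} \textbf{24} (2019), 995--1031.

\bibitem[MMR]{MMR} P. March, M. Min-Oo and E. A. Ruh, Mean curvature of Riemannian foliations, \emph{Canad. Math. Bull.} \textbf{39} (1996), 95--105. (Cited for its result; we have not had access to the text of its proof.)

\bibitem[Ma]{Ma} A. Mason, An application of stochastic flows to Riemannian foliations, \emph{Houston J. Math.} \textbf{26} (2000), 481--515. (Numbering as in arXiv:math/9812117.)

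\bibitem[Su]{Su} D. Sullivan, Cycles for the dynamical study of foliated manifolds and complex manifolds, \emph{Invent. Math.} \textbf{36} (1976), 225--255.

\bibitem[T]{T} Ph. Tondeur, \emph{Geometry of Foliations}, Birkh\"auser, Basel, 1997.

\end{thebibliography}
\end{document}
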